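\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sset}{\mathsf{sSet}}
\newcommand{\ssetpf}{\mathsf{sSet}_*^{f}}
\newcommand{\ssetpfq}{\mathsf{sSet}_*^{f\mathbb{Q}}}
\newcommand{\dgcu}{\mathsf{dgCat}}
\newcommand{\dgcl}{\mathsf{dgCat}^{\geq 0}_{cl}}
\newcommand{\dgclp}{\mathsf{dgCat}^{\geq 0}_{cl,*}}
\newcommand{\tannf}{\mathsf{Tan}^f}
\newcommand{\ho}{\mathsf{Ho}}
\newcommand{\homo}{\mathit{Hom}}
\newcommand{\inhom}{\mathfrak{Hom}}
\newcommand{\aut}{\mathit{Aut}^{\otimes}}
\newcommand{\vect}{\mathit{Vect}}
\newcommand{\rep}{\mathit{Rep}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\loc}{\mathscr{L}}
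\newcommand{\tdr}{T_{dR}}
\newcommand{\adr}{A_{dR}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\rsp}{\mathbb{R}\mathit{Sp}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\id}{\mathit{id}}

\title{A Short Proof of the Sullivan--de Rham Equivalence\\ for Tannakian Differential Graded Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriya proved that pointed rational spaces of finite type with finite fundamental group are classified by Tannakian dg-categories of finite type, and that the unit of the corresponding adjunction is the fiberwise rationalization. We give a short proof of this theorem. We show that the universal covering of the space attached to a cofibrant Tannakian dg-category is the product of a contractible space and the realization of a cofibrant commutative dg-algebra. Sullivan's simply connected theory then applies directly, and no equivariant homotopy theory is needed. We also give a short construction of the model structure in which the theorem is formulated.
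\end{abstract}

\begin{center}
\textit{Keywords: rational homotopy theory, fiberwise rationalization,\\ dg-category, Tannaka duality, model category.}
\end{center}

\section{Introduction}
The polynomial forms on a simply connected space of finite rational type determine its rationalization, and every commutative dg-algebra with suitable cohomology comes from such a space \cite{sul,bg}. For a space with nontrivial fundamental group, one can keep that group and rationalize only the higher homotopy groups \cite{bk}. A map $K\to X$ of connected spaces is called a \emph{fiberwise rationalization} if it is bijective on $\pi_1$ and identifies $\pi_n(X)$ with $\pi_n(K)\otimes\Q$ for $n\geq2$. Algebraic models for this notion were given by Brown and Szczarba \cite{bs}, using dg-algebras with a group action, and by G\'omez-Tato, Halperin and Tanr\'e \cite{ght}, using local systems of dg-algebras.

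Moriya \cite{mor1} proposed another model, the closed tensor dg-category $\tdr(K)$. Its objects are the local systems of finite rank on $K$, and its morphisms are polynomial forms with local coefficients. He showed that it is a complete invariant of the fiberwise rationalization when $\pi_1(K)$ is finite and the higher homotopy groups have finite rank. The purpose of this paper is to give a simpler proof. We keep his definitions, including the requirement that morphisms preserve all structure strictly, and we assume none of his results.

\subsubsection{Main results}
Both theorems below are due to Moriya \cite[Theorems 2.3.2 and 3.3.1]{mor1}. The first provides the setting for the second.

\begin{thm}[Theorem \ref{model}]\label{intro1}
The quasi-equivalences are the weak equivalences of a model structure on the category $\dgcl$ of small closed tensor dg-categories.
\end{thm}

Let $\ssetpf$ consist of the connected pointed simplicial sets with $\pi_1$ finite and $\dim(\pi_n\otimes\Q)<\infty$ for all $n\geq2$. Let $\ssetpfq\subset\ssetpf$ consist of those whose higher homotopy groups are $\Q$-vector spaces. We write $\tannf$ for the category of Tannakian dg-categories of finite type (Definition \ref{tan}), and $\rsp_0$ for the derived right adjoint of $\tdr$ on connected pointed simplicial sets.

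\begin{thm}[Theorem \ref{main}]\label{intro2}
\textup{(1)} $\tdr$ induces an equivalence $\ho(\ssetpfq)\simeq\ho(\tannf)^{op}$.\\
\textup{(2)} For every $K\in\ssetpf$, the unit $K\to\rsp_0\tdr(K)$ is a fiberwise rationalization.
\end{thm}

The proof computes the right adjoint. Let $C\in\tannf$ have group $G$, let $R$ be its regular representation, and put $A=\homo_C(\one,R)$. There are three steps.
\begin{itemize}
\item If $C$ is cofibrant, then $A$ is cofibrant as an ordinary commutative dg-algebra.
\item The simplices of $\Sp(C)$ equipped with a trivialization of their degree zero part form a $G$-covering $Y$. It is isomorphic to $\langle A\rangle\times E$, where $\langle A\rangle$ is the Sullivan realization and $E$ is contractible.
\item Sullivan's theorem for $A$ now says that the counit is a quasi-equivalence. The assertion about the unit follows from the triangle identity.
\end{itemize}

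\subsubsection{Relation with equivariant dg-algebras and earlier proofs}
The proof in \cite{mor1} goes through a third homotopy category, whose objects are pairs of a group and an equivariant dg-algebra. It uses a model structure on equivariant dg-algebras and two functors from such pairs to dg-categories, and it compares cofibrations and homotopy classes on the two sides. It then treats $K(G,1)$ separately and concludes with a homotopy cofiber sequence.

A shorter route is indicated in the introduction of \cite{mor1}: combine the comparison of the two algebraic homotopy categories with an equivariant form of Sullivan's theorem (for recent accounts of the latter, see \cite{ms,ns}). That route still needs the comparison, which is the longest part of the argument. The generalization in \cite{mor2} uses such a comparison as well, together with schematic homotopy types.

The present proof needs neither the comparison nor an equivariant Sullivan theorem. The group enters through a covering space, and we never have to make a lift, a resolution or a homotopy equivariant. For Theorem \ref{intro1}, we replace the inductive constructions of free objects and colimits in \cite{mor1} by the observation that the objects in question are essentially algebraic.

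\subsubsection{Organization of the paper}
Section \ref{sec2} proves Theorem \ref{intro1}. In \ref{derham} we set up the adjunction and state the classical results that we use. Subsection \ref{algebra} describes the morphisms out of a Tannakian dg-category and proves that $A$ is cofibrant. In \ref{equiv} we construct the covering and prove Theorem \ref{intro2}.

\subsubsection{Background}
Several ingredients have earlier sources. The path object in \ref{modelsec} and the check of the Quillen pair in \ref{derham} follow \cite{mor1}. The algebra $A$ and the fact that it governs morphisms out of $C$ also appear there, and Proposition \ref{extension} is a variant of the pushout lemma in \cite[Section 3.2]{mor1}. We derive that proposition from change of base for enriched categories \cite{ek} and a standard Yoneda argument of Tannaka duality \cite{dm,js}. The torsor of isomorphisms between fiber functors is classical \cite{dm}. Katzarkov, Pantev and To\"en \cite{kpt} describe homotopy types as quotients of the spectrum of an equivariant algebra, and related Tannakian statements are in \cite{iwa,pri}. Our contribution is the direct argument formed by Corollary \ref{cofibrant}, Lemma \ref{covering} and Corollary \ref{counit}.

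\subsection{Notation and terminology}
We work over a field $k$ of characteristic zero. From \ref{algebra} on, $k=\Q$.

\subsubsection{dg-categories}
Complexes are graded cohomologically and we follow the Koszul sign rule. A \emph{cdga} is a non-negatively graded commutative dg-algebra. We write $\nabla_n$ for the cdga of polynomial forms on the $n$-simplex.

The category of small dg-categories is $\dgcu$, and $\boxtimes$ is its tensor product. A \emph{chain morphism} is a closed morphism of degree zero. The chain morphisms of $C$ form a category $Z^0C$, which equals $H^0C$ when $C$ is non-negatively graded. Isomorphisms and components of natural transformations are always chain morphisms. A \emph{quasi-equivalence} is a dg-functor that induces quasi-isomorphisms on morphism complexes and an equivalence on $H^0$.

\subsubsection{Model categories}
We follow \cite{hov}. In an over or under category, weak equivalences, fibrations and cofibrations are those of the ambient model category. If $\mathsf M'\subset\mathsf M$ is a full subcategory closed under weak equivalences, $\ho(\mathsf M')$ is the corresponding full subcategory of $\ho(\mathsf M)$. Simply connected spaces are understood to be nonempty and connected.

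\section{The homotopy theory of closed tensor dg-categories}\label{sec2}

\subsection{Preliminaries}
\begin{defi}[{\cite[Definition 2.1.1]{mor1}}]\label{closed}
A \textup{closed tensor dg-category} is a small non-negatively graded dg-category $C$ with the following chosen data:
\begin{itemize}
\item a dg-functor $\otimes:C\boxtimes C\to C$, an object $\one$, and natural associativity, commutativity and unit isomorphisms satisfying the axioms of a symmetric monoidal category;
\item a dg-functor $\inhom:C^{op}\boxtimes C\to C$ and a natural isomorphism of complexes
\[\phi:\homo_C(x\otimes y,z)\cong\homo_C(x,\inhom(y,z));\]
\item a dg-functor $\oplus:C\times C\to C$, natural maps $s_1:x\to x\oplus y$ and $s_2:y\to x\oplus y$ making $x\oplus y$ a coproduct, and an object $\mathbf 0$ with $\homo_C(\mathbf 0,x)=0$ for all $x$.
\end{itemize}
The \textup{morphisms} of $\dgcl$ are the dg-functors that preserve these data strictly.
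\end{defi}

We write $\ev=\phi^{-1}(\id):\inhom(x,y)\otimes x\to y$. The category $Z^0C$ inherits a closed tensor structure. For a cdga $B$, let $B\otimes C$ have the objects of $C$ and the complexes $B\otimes_k\homo_C(x,y)$. Extending all operations $B$-linearly makes it an object of $\dgcl$.

Let $\vect\in\dgcl$ be the small category of the vector spaces built from $k$ and $0$ by $\otimes$, $\inhom$ and $\oplus$. It is equivalent to the category of all finite dimensional vector spaces. Put $\dgclp=\dgcl/\vect$. The structure map $\omega:C\to\vect$ of an object of $\dgclp$ is its \emph{fiber functor}.

We use three general results.

\begin{thm}[{\cite[Theorems 3.36 and 1.66]{ar}}]\label{presentable}
The models of a many-sorted finitary essentially algebraic theory form a locally finitely presentable category. A functor between locally presentable categories that preserves limits and filtered colimits has a left adjoint.
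\end{thm}

\begin{thm}[\cite{tab}]\label{tabuada}
There is a cofibrantly generated model structure on $\dgcu$ whose weak equivalences are the quasi-equivalences. A dg-functor $F:C\to D$ is a fibration exactly when it is surjective on morphism complexes and every isomorphism $Fx\to y$ of $H^0D$ lifts to an isomorphism of $H^0C$ with source $x$. All objects are fibrant.
\end{thm}

\begin{thm}[{\cite[II.4]{qui}, \cite[2.5--2.6]{bm}}]\label{transfer}
Let $U$ be a right adjoint from a locally presentable category $\mathsf M$ to a cofibrantly generated model category in which all objects are fibrant. Call $f$ a weak equivalence or a fibration if $Uf$ is one. If the diagonals of $\mathsf M$ factor functorially as a weak equivalence followed by a fibration, these classes make $\mathsf M$ a cofibrantly generated model category.
\end{thm}

\subsection{The free functor}
\begin{lem}\label{free}
The category $\dgcl$ is locally finitely presentable, and the forgetful functor $U:\dgcl\to\dgcu$ has a left adjoint.
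\end{lem}
\begin{proof}
Take one sort for objects and, for each integer $n$, one sort for morphisms of degree $n$. A dg-category is given by total operations (source, target, identity, zero, scalar multiples, differential) and by two partial ones (sum and composition), subject to equations. The domain of each partial operation is defined by equations between sources and targets. So $\dgcu$ is the category of models of a finitary essentially algebraic theory.

For $\dgcl$, add the data of Definition \ref{closed} as operations, together with the inverses of the structure isomorphisms and the copairing of two maps $x\to z$ and $y\to z$. The new partial operations are $\phi^{\pm1}$ and the copairing, and their domains are again defined by equations on sources and targets. All the axioms are equations, including $\id_{\mathbf 0}=0$ and the vanishing of morphisms of negative degree. The homomorphisms of models are exactly the strict morphisms.

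In both categories, limits and filtered colimits are computed sort by sort, so $U$ preserves them. Now apply Theorem \ref{presentable}.
\end{proof}

\subsection{The model structure}\label{modelsec}
\begin{thm}\label{model}
There is a cofibrantly generated model structure on $\dgcl$ whose weak equivalences are the quasi-equivalences. Its fibrations are the morphisms that are surjective on morphism complexes and lift isomorphisms of $Z^0$ with prescribed source.
\end{thm}
\begin{proof}
By Lemma \ref{free} and Theorems \ref{tabuada} and \ref{transfer}, it suffices to give a functorial path object. Let the objects of $PC$ be the isomorphisms $f:x_0\to x_1$ of $C$, and put
\[\homo_{PC}(f,f')=\nabla_1\otimes\homo_C(x_0,x_0').\]
The operations on objects are $f\otimes f'$, $\inhom(f^{-1},f')$ and $f\oplus f'$, and the distinguished objects are $\id_\one$ and $\id_{\mathbf 0}$. The remaining structure is that of $\nabla_1\otimes C$. Define $i:C\to PC$ by $x\mapsto\id_x$. Define $d_0,d_1:PC\to C$ by $d_j(f)=x_j$ and
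\[d_0(\alpha)=\alpha(0),\qquad d_1(\alpha)=f'\circ\alpha(1)\circ f^{-1},\]
where $\alpha(0)$ and $\alpha(1)$ are the values at the ends of the interval. These are strict morphisms, by naturality of the structure maps, and $(d_0,d_1)\circ i$ is the diagonal.

The morphism $i$ is a quasi-equivalence, because $k\to\nabla_1$ is a quasi-isomorphism and $f\cong\id_{x_0}$ in $PC$. The morphism $(d_0,d_1)$ is surjective on morphism complexes, because $\nabla_1\to k\times k$ is surjective. A pair of isomorphisms $(g_0,g_1)$ with source $(x_0,x_1)$ lifts to $1\otimes g_0:f\to g_1fg_0^{-1}$. Hence $(d_0,d_1)$ is a fibration.
\end{proof}

We give $\dgclp$ the induced model structure.

\section{The equivalence for finite fundamental groups}

\subsection{The de Rham functor and its adjoint}\label{derham}
A \emph{local system} $\loc$ on a simplicial set $K$ assigns an object $\loc(\sigma)$ of $\vect$ to each simplex $\sigma$, and functorially an isomorphism $\loc(\sigma)\to\loc(a^*\sigma)$ to each simplicial operator $a$. Degeneracies are required to give identities. With the operations taken simplex by simplex, local systems form a closed tensor category $\Loc(K)$.

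An \emph{$\loc$-valued form} is a family of elements $\alpha(\sigma)\in\nabla_n\otimes\loc(\sigma)$, for $\sigma\in K_n$ and $n\geq0$, that is compatible with the simplicial operators. The homogeneous forms constitute a complex $\adr(K,\loc)$. For the constant system $k$ it is the usual cdga $\adr(K)$.

\begin{defi}[\cite{mor1}]
The closed tensor dg-category $\tdr(K)$ has the local systems on $K$ as objects, and
\[\homo_{\tdr(K)}(\loc,\loc')=\adr(K,\inhom(\loc,\loc')).\]
Its operations combine those of $\vect$ with the product of forms. For $C\in\dgcl$ and a cdga $A$, define simplicial sets by
\[\Sp(C)_n=\homo_{\dgcl}(C,\tdr(\Delta^n)),\qquad\langle A\rangle_n=\homo_{\mathrm{cdga}}(A,\nabla_n).\]
\end{defi}

We identify $Z^0\tdr(K)$ with $\Loc(K)$, $\tdr(*)$ with $\vect$, and $\homo_{\tdr(K)}(\one,\loc)$ with $\adr(K,\loc)$. A base point of $K$ gives a fiber functor on $\tdr(K)$, and a fiber functor on $C$ is a base point of $\Sp(C)$.

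The following classical theorem contains all the rational homotopy theory that we need. Recall that a cdga $A$ is \emph{cofibrant} if maps out of $A$ lift along surjective quasi-isomorphisms of cdgas.

\begin{thm}[\cite{sul,bg,fht}]\label{sullivan}
\textup{(1)} There is a natural isomorphism $H^*\adr(K)\cong H^*(K;k)$, and $\adr$ sends inclusions to surjections.\\
\textup{(2)} Let $k=\Q$, and let $A$ be a cofibrant cdga with $H^0A=\Q$, $H^1A=0$ and all $H^iA$ finite dimensional. Then $\langle A\rangle$ is simply connected, its homotopy groups are finite dimensional $\Q$-vector spaces, and the adjunction map $A\to\adr\langle A\rangle$ is a quasi-isomorphism.\\
\textup{(3) (Serre)} A simply connected space whose homotopy groups have finite rank has finite dimensional rational cohomology in each degree. A map of simply connected spaces that is bijective on $H^*(-;\Q)$ is bijective on $\pi_*\otimes\Q$.
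\end{thm}

\begin{lem}\label{quillen}
The functors $\tdr:\sset\rightleftarrows(\dgcl)^{op}:\Sp$ form a Quillen pair.
\end{lem}
\begin{proof}
Local systems and forms are compatible families indexed by simplices. Thus $\tdr(K)=\lim_{\Delta^n\to K}\tdr(\Delta^n)$, which gives the adjunction.

Let $j:K\subset\Delta^n$ be a boundary or horn inclusion. Every local system on $\Delta^n$ is isomorphic to a constant one. So on morphism complexes, $j^*$ is isomorphic to a finite sum of copies of $\adr(\Delta^n)\to\adr(K)$. This map is surjective, and it is a quasi-isomorphism if $K$ is a horn. An isomorphism $f:j^*\loc\to\loc'$ lifts to $\Delta^n$: replace $\loc(\sigma)$ by $\loc'(\sigma)$ for $\sigma$ in $K$, and transport the transition maps along $f$. Hence $j^*$ is a fibration. If $K$ is a horn, its local systems are all isomorphic to constant ones, so $j^*$ is a trivial fibration. It suffices to check these generating maps, by \cite[Lemma 2.1.20]{hov}.
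\end{proof}

We obtain a Quillen pair between $\sset_*$ and $(\dgclp)^{op}$. Let $\Sp_0(C)$ be the component of the base point in $\Sp(C)$. A pointed map from a connected simplicial set lands in this component. So on the homotopy category of connected pointed simplicial sets, $\tdr$ has the right adjoint $\rsp_0(C)=\Sp_0(QC)$, where $QC$ is a cofibrant replacement of $C$.

We also record how coverings appear in $\tdr$. For a finite group $G$, let $\rep(G)$ be the category of its representations on objects of $\vect$. The \emph{regular representation} $\mathcal O(G)$ is the algebra of functions $G\to k$, with $(g\varphi)(h)=\varphi(hg)$. Let $e:\mathcal O(G)\to k$ be evaluation at the identity.

Let $p:Y\to X$ be a principal $G$-covering. A local system $\loc$ on $X$ is \emph{associated with} $V\in\rep(G)$ if it is equipped with an isomorphism $\iota$ from $p^*\loc$ to the constant system $V$ such that $\iota_{gy}=g\circ\iota_y$ for all simplices $y$. If $Y$ is simply connected, passing to associated local systems is the usual equivalence $\rep(G)\to\Loc(X)$. Its inverse, the monodromy functor, is a strict morphism over $\vect$.

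Through $\iota$, the $\loc$-valued forms on $X$ are the $V$-valued forms $\alpha$ on $Y$ with $\alpha(gy)=g\alpha(y)$. For $V=\mathcal O(G)$, composition with $e$ therefore gives an isomorphism
\begin{equation}\label{shapiro}
\adr(X,\loc)\cong\adr(Y).
\end{equation}
Its inverse sends $\beta$ to the form $\alpha(y)(h)=\beta(hy)$. It is compatible with pulling back the covering along maps to $X$.

\subsection{Tannakian dg-categories and commutative dg-algebras}\label{algebra}
From now on $k=\Q$.

\begin{defi}[\cite{mor1}]\label{tan}
An object $(C,\omega)$ of $\dgclp$ is a \textup{Tannakian dg-category of finite type} if
\begin{itemize}
\item[\textup{(a)}] for some finite group $G$, a finite chain of equivalences in $\dgclp$ joins $(Z^0C,\omega)$ to $\rep(G)$ with its forgetful functor, and
\item[\textup{(b)}] every morphism complex of $C$ has $H^1=0$ and finite dimensional $H^i$ for all $i\geq2$.
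\end{itemize}
These objects form a full subcategory $\tannf$, which is closed under quasi-equivalences.
\end{defi}

By Tannaka duality \cite[Proposition 2.8]{dm}, a finite group $G$ is the group $\aut$ of monoidal automorphisms of the forgetful functor on $\rep(G)$. So if $C$ satisfies (a), we may take $G=\aut(\omega|_{Z^0C})$, and $V\mapsto\omega V$ is an equivalence $Z^0C\to\rep(G)$. Fix an object $R$ of $C$ with an isomorphism of representations $\omega R\cong\mathcal O(G)$. It is a commutative algebra in $Z^0C$, and we write $m$ for its product. For each linear form $\lambda$ on $\omega V$, there is a unique chain morphism
\[r_\lambda:V\to R\qquad\text{with}\qquad e\circ\omega(r_\lambda)=\lambda,\]
namely $v\mapsto(h\mapsto\lambda(hv))$. By uniqueness,
\begin{equation}\label{regular}
r_e=\id_R,\qquad r_\lambda\circ u=r_{\lambda\circ\omega(u)},\qquad r_{\lambda\otimes\mu}=m\circ(r_\lambda\otimes r_\mu)
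\end{equation}
for chain morphisms $u$ with target $V$. The unit $\one\to R$ is $r_{\id_\Q}$.

For any $C\in\dgcl$, put $\Gamma_C(x)=\homo_C(\one,x)$. This is a lax symmetric monoidal functor from $Z^0C$ to complexes. Its unit is $\id_\one$, and its product $\alpha\cdot\beta$ is $\alpha\otimes\beta$ precomposed with $\one\cong\one\otimes\one$. In particular, when $C$ satisfies (a),
\[A=\Gamma_C(R)\]
is a cdga with $H^0A=\Q$. We call it \emph{the algebra of $C$}.

\begin{lem}\label{retract}
\textup{(1)} Let $F:C\to D$ be a morphism with $C\in\tannf$. If $Z^0F$ is an equivalence and $F:A\to\Gamma_D(FR)$ is a quasi-isomorphism, then $F$ is a quasi-equivalence.\\
\textup{(2)} If $K\in\ssetpf$, then $\tdr(K)\in\tannf$.
\end{lem}
\begin{proof}
Suppose $C$ satisfies (a). By Maschke's theorem, each object of $Z^0C$ is a retract of a finite sum of copies of $R$. Hence $\homo_C(V,W)\cong\Gamma_C(\inhom(V,W))$ is a retract of a finite sum of copies of $A$, compatibly with any morphism $F$. This proves (1).

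For (2), monodromy gives (a). By \eqref{shapiro}, the algebra of $\tdr(K)$ is isomorphic as a complex to $\adr(\widetilde K)$, where $\widetilde K$ is the universal covering. So (b) follows from the retraction above and Theorem \ref{sullivan} (1) and (3).
\end{proof}

The next lemma says that a closed tensor dg-category is controlled by $Z^0$ and $\Gamma$.

\begin{lem}\label{base}
Let $C,D\in\dgcl$, and let $F_0:Z^0C\to Z^0D$ be a morphism. Restriction to the complexes $\Gamma_C(x)$ is a bijection from the morphisms $F:C\to D$ with $Z^0F=F_0$ to the monoidal natural transformations $\theta:\Gamma_C\Rightarrow\Gamma_DF_0$.
\end{lem}
\begin{proof}
We omit associativity and unit isomorphisms from the notation. For $f\in\homo_C(x,y)$, let $\hat f\in\Gamma_C(\inhom(x,y))$ be the element with $\ev\circ(\hat f\otimes\id_x)=f$. The map $f\mapsto\hat f$ is an isomorphism of complexes. A morphism $F$ with restriction $\theta$ satisfies
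\begin{equation}\label{name}
\widehat{Ff}=\theta(\hat f),
\end{equation}
so it is determined by $\theta$.

Conversely, given $\theta$, let $F$ agree with $F_0$ on objects and define it on morphisms by \eqref{name}. If $f$ is a chain morphism, then $\theta(\hat f)=\theta(\hat f\circ\id_\one)=F_0(\hat f)$, so $Ff=F_0f$. In particular, $F$ preserves identities and all the structural chain morphisms. For $f:\one\to y$, the element $\hat f$ is the composite of $f$ with the canonical isomorphism $y\cong\inhom(\one,y)$. Hence $Ff=\theta(f)$, and $F$ restricts to $\theta$.

Next, we have
\[\widehat{g\circ f}=c\circ(\hat g\cdot\hat f),\qquad\widehat{f\otimes g}=t\circ(\hat f\cdot\hat g).\]
Here $c$ and $t$ are the chain morphisms adjoint to $\ev\circ(\id\otimes\ev)$ and $(\ev\otimes\ev)\circ(\id\otimes\tau\otimes\id)$, where $\tau$ is the symmetry. Both identities are checked by applying $\ev\circ(-\otimes\id)$. Since $F_0$ preserves $c$ and $t$, and $\theta$ is natural and monoidal, $F$ preserves composition and tensor products. The remaining operations are characterized by
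\begin{gather*}
\phi^{-1}(h)=\ev\circ(h\otimes\id),\qquad\phi^{-1}(\inhom(f,g))=\pm\,g\circ\ev\circ(\id\otimes f),\\
(f\oplus g)\circ s_1=s_1\circ f,\qquad(f\oplus g)\circ s_2=s_2\circ g,
\end{gather*}
where the sign depends only on the degrees. So $F$ preserves them too.
\end{proof}

For a cdga $B$, the functor $B\otimes\omega:V\mapsto B\otimes\omega V$ on $Z^0C$ is lax symmetric monoidal by means of the product of $B$.

\begin{prop}\label{extension}
Let $C\in\tannf$ have algebra $A$, let $D\in\dgcl$, and let $B$ be a cdga. Fix a morphism $F_0:Z^0C\to Z^0D$ and a monoidal isomorphism $\iota:\Gamma_DF_0\Rightarrow B\otimes\omega$. Then the morphisms $F:C\to D$ in $\dgcl$ with $Z^0F=F_0$ correspond bijectively to the cdga maps $A\to B$. The map corresponding to $F$ is
\begin{equation}\label{formula}
A\xrightarrow{\ F\ }\Gamma_D(F_0R)\xrightarrow{\ \iota\ }B\otimes\omega R\xrightarrow{\ \id\otimes e\ }B.
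\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{base}, such morphisms correspond to monoidal transformations $\theta:\Gamma_C\Rightarrow B\otimes\omega$. Let $\theta$ be any natural transformation between these functors, and put $f=(\id\otimes e)\circ\theta_R$. Naturality with respect to $r_\lambda$ gives
\[(\id\otimes\lambda)\,\theta_V(\alpha)=f(r_\lambda\circ\alpha)\qquad(\alpha\in\Gamma_C(V),\ \lambda\in(\omega V)^*).\]
Conversely, by the first two identities in \eqref{regular}, this formula defines a natural transformation for every chain map $f:A\to B$, and it recovers $f$.

Apply $\id\otimes\lambda\otimes\mu$ to the equation $\theta(\alpha\cdot\beta)=\theta(\alpha)\cdot\theta(\beta)$. By the third identity in \eqref{regular}, it becomes $f(ab)=f(a)f(b)$ with $a=r_\lambda\circ\alpha$ and $b=r_\mu\circ\beta$. All pairs $a,b\in A$ occur, as we see by taking $\lambda=\mu=e$. Likewise, $\theta$ preserves the unit exactly when $f(1)=1$. So $\theta$ is monoidal if and only if $f$ is a cdga map.
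\end{proof}

\begin{cor}\label{cofibrant}
If $C\in\tannf$ is cofibrant, then its algebra $A$ is a cofibrant cdga.
\end{cor}
\begin{proof}
For a cdga $B$, apply Proposition \ref{extension} to $D=B\otimes\vect$ and the composite
\[\omega_B:Z^0C\xrightarrow{\ \omega\ }\vect\longrightarrow Z^0(B\otimes\vect).\]
We find that cdga maps $A\to B$ correspond, naturally in $B$, to morphisms $C\to B\otimes\vect$ extending $\omega_B$.

Let $B\to B'$ be a surjective quasi-isomorphism. Since $Z^0B=H^0B$ and $Z^0B'=H^0B'$, the morphism $B\otimes\vect\to B'\otimes\vect$ is an isomorphism on $Z^0$, and it is a trivial fibration. A map $A\to B'$ gives a morphism $C\to B'\otimes\vect$ extending $\omega_{B'}$. This lifts to $B\otimes\vect$ because $C$ is cofibrant. The lift extends $\omega_B$ because of the isomorphism on $Z^0$. It therefore corresponds to the required lift $A\to B$.
\end{proof}

\subsection{The equivalence theorem}\label{equiv}
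\begin{thm}\label{main}
\textup{(1)} The functors $\tdr$ and $\rsp_0$ restrict to mutually inverse equivalences
\[\ho(\ssetpfq)\simeq\ho(\tannf)^{op}.\]
\textup{(2)} For every $K\in\ssetpf$, the unit $K\to\rsp_0\tdr(K)$ is a fiberwise rationalization.
\end{thm}

We begin with the covering. Let $(C,\omega)\in\tannf$ have group $G$ and algebra $A$. A \emph{trivialization} of a morphism $F_0:Z^0C\to\Loc(K)$ is a monoidal natural isomorphism $\iota$ from $F_0$ to the functor that sends $V$ to the constant system $\omega V$. Define simplicial sets $E$ and $Y$ by
\begin{align*}
E_n&=\{(F_0,\iota)\mid F_0:Z^0C\to\Loc(\Delta^n),\ \iota\text{ a trivialization of }F_0\},\\
Y_n&=\{(F,\iota)\mid F:C\to\tdr(\Delta^n),\ \iota\text{ a trivialization of }Z^0F\},
\end{align*}
where $F_0$ and $F$ are morphisms of $\dgcl$. The group $G=\aut(\omega|_{Z^0C})$ acts on $Y$ by $g(F,\iota)=(F,g\circ\iota)$. Let $p:Y\to\Sp(C)$ be the map that forgets $\iota$.

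\begin{lem}\label{covering}
\textup{(1)} The map $p$ is a principal $G$-covering of a union of components of $\Sp(C)$, and this union contains $\Sp_0(C)$.\\
\textup{(2)} There is an isomorphism $Y\cong\langle A\rangle\times E$ whose first component is given by \eqref{formula}.\\
\textup{(3)} $E$ is contractible.
\end{lem}
\begin{proof}
(1) Evaluation at any vertex is an equivalence $\Loc(\Delta^n)\to\vect$. So a trivialization at a vertex extends uniquely over $\Delta^n$, which means that $p$ is a covering map. A nonempty set of trivializations is permuted simply transitively by $G$. The vertex $(\omega,\id)$ lies over the base point.

(2) A trivialization of $F_0$ induces a monoidal isomorphism
\[\Gamma_{\tdr(\Delta^n)}(F_0V)=\adr(\Delta^n,F_0V)\cong\nabla_n\otimes\omega V.\]
By Proposition \ref{extension}, the fiber of $Y_n\to E_n$ over $(F_0,\iota)$ is identified with $\homo_{\mathrm{cdga}}(A,\nabla_n)$. Formula \eqref{formula} commutes with the simplicial operators.

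(3) A map $K\to E$ is a morphism $F_0:Z^0C\to\Loc(K)$ with a trivialization. For each simplex $\sigma$ of $K$, it gives a morphism $\omega_\sigma:Z^0C\to\vect$ and a monoidal isomorphism $\iota_\sigma:\omega_\sigma\Rightarrow\omega$, and these are unchanged by degeneracies. The transition maps of $F_0$ are necessarily $\iota_{a^*\sigma}^{-1}\circ\iota_\sigma$.

Conversely, any such family of pairs $(\omega_\sigma,\iota_\sigma)$ defines a map $K\to E$ by this formula. Indeed, the transition maps are natural and monoidal. They are then also compatible with $\inhom$ and $\oplus$, by naturality with respect to $\ev$, $s_1$ and $s_2$, so the resulting $F_0$ is strict.

Consequently every map $\partial\Delta^n\to E$, for $n\geq0$, extends to $\Delta^n$: assign the pair $(\omega,\id)$ to each simplex outside the boundary. Thus $E\to *$ is a trivial fibration.
\end{proof}

\begin{cor}\label{counit}
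Let $C\in\tannf$ be cofibrant and put $X=\Sp_0(C)$. Then $X\in\ssetpfq$, and the counit $\varepsilon:C\to\tdr(X)$ is a quasi-equivalence.
\end{cor}
\begin{proof}
By Corollary \ref{cofibrant} and condition (b), Theorem \ref{sullivan} (2) applies to $A$. So $Y\cong\langle A\rangle\times E$ is simply connected, and its homotopy groups are finite dimensional $\Q$-vector spaces. By Lemma \ref{covering} (1), $p:Y\to X$ is then the universal covering, with group $G$. Hence $X\in\ssetpfq$.

The pullback of $\varepsilon$ along a simplex $F$ of $X$ is $F$ itself. The second components of the simplices $(F,\iota)$ of $Y$ therefore assemble to an isomorphism from $p^*\varepsilon(V)$ to the constant system $\omega V$, natural in $V$. By the definition of the $G$-action on $Y$, it exhibits $\varepsilon(V)$ as associated with the representation $\omega V$. So $Z^0\varepsilon$ is isomorphic to the composite of the equivalences $Z^0C\to\rep(G)\to\Loc(X)$.

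Now consider the composite
\[A\xrightarrow{\ \varepsilon\ }\adr(X,\varepsilon R)\cong\adr(Y),\]
where the isomorphism is \eqref{shapiro}. It sends $a$ to the form whose value on $(F,\iota)$ is $(\id\otimes e)\,\iota F(a)$. This is formula \eqref{formula}, so the composite equals
\[A\longrightarrow\adr\langle A\rangle\longrightarrow\adr(\langle A\rangle\times E).\]
The first arrow is a quasi-isomorphism by Theorem \ref{sullivan} (2), and the second because $E$ is contractible. Lemma \ref{retract} (1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (2). Let $K\in\ssetpf$, and take a cofibrant replacement $q:C\to\tdr(K)$ in $\dgclp$. By Lemma \ref{retract} (2), $C\in\tannf$. The derived unit is the map $\eta:K\to X=\Sp_0(C)$ adjoint to $q$, so that
\[q=\eta^*\circ\varepsilon.\]
By Corollary \ref{counit}, $X\in\ssetpfq$ and $\eta^*:\tdr(X)\to\tdr(K)$ is a quasi-equivalence.

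On $Z^0$, this says that restriction $\rep(\pi_1X)\to\rep(\pi_1K)$ is an equivalence. Both groups are finite, so $\pi_1(\eta)$ is bijective by Tannaka duality. The universal covering $\widetilde K$ is thus the pullback of $Y$ along $\eta$. By \eqref{shapiro}, the quasi-isomorphism that $\eta^*$ induces on $\adr(X,\varepsilon R)$ is the pullback map $\adr(Y)\to\adr(\widetilde K)$. By Theorem \ref{sullivan} (1) and (3), $\widetilde K\to Y$ is bijective on $\pi_*\otimes\Q$. The homotopy groups of $Y$ are $\Q$-vector spaces, so $\eta$ is a fiberwise rationalization.

For (1), Lemma \ref{retract} (2) and Corollary \ref{counit} show that the derived adjunction restricts to $\ho(\ssetpfq)$ and $\ho(\tannf)^{op}$, and that its counit is an isomorphism there. Its unit is an isomorphism by (2), since a fiberwise rationalization of an object of $\ssetpfq$ is a weak equivalence.
\end{proof}

\end{document}
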